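\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\H}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On sup-norms of cusp forms of arbitrary level: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an $L^2$-normalized Hecke--Maass cusp form for $\Gamma_0(N)$ with bounded Laplace eigenvalue. We give an elementary proof that $\|f\|_\infty\ll_\epsilon N^{-1/6+\epsilon}$ for every $N$. This contains both parts of Saha's 2014 theorem on newforms of powerful level. The proof needs no Atkin--Lehner operators, no estimates for Fourier coefficients and no spectral decomposition, and it treats squarefree and powerful levels alike.
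\end{abstract}

\maketitle

\section{Introduction}

Iwaniec and Sarnak~\cite{IS} discovered that Hecke operators can be used to improve the general bounds for sup-norms of eigenfunctions on arithmetic surfaces. This paper concerns the level aspect of their problem. Let $f$ be a Hecke--Maass cuspidal newform for $\Gamma_0(N)$ with Laplace eigenvalue $\lambda\le T$, of $L^2$-norm one for the measure $y^{-2}\,dx\,dy$. Write $N_0^2$ for the largest square dividing $N$. The trivial bound is $\|f\|_\infty\ll N^\epsilon$, and the improvements most relevant to us are listed below (with constants depending on $T$ and $\epsilon$).
\begin{itemize}
\item $\|f\|_\infty\ll N^{-1/6+\epsilon}$ for squarefree $N$, by Harcos and Templier~\cite{HT3}, after earlier power savings in~\cite{BH,Te,HT2}.
\item $\|f\|_\infty\ll N^{-1/12+\epsilon}$ for all $N$, by Saha~\cite[Theorem 1(1)]{Sa}.
\item $\|f\|_\infty\ll N^\epsilon\max(N^{-1/6},N^{-1/4}N_0^{1/4})\le N^{-1/8+\epsilon}$ when $N$ has no divisor $M^2$ with $1<M<N^{1/6}$, by Saha~\cite[Theorem 1(2)]{Sa}.
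\item $\|f\|_\infty\ll (NN_0)^{-1/6+\epsilon}$ for all $N$, by Saha~\cite{Sa2}. Assing~\cite{As} extended this method to number fields.
\item $\|f\|_\infty\ll N^{-1/4+\epsilon}$ for squarefree $N$, by Khayutin, Nelson and Steiner~\cite{KNS}.
\end{itemize}

The proofs that we know for general $N$ share a common plan. A point is moved into a special region by Atkin--Lehner operators, and $f$ is then estimated either by amplification or by its Fourier expansion. The Fourier expansion requires a study of ramified $p$-adic Whittaker functions, along with Rankin--Selberg theory and the theorem of Hoffstein and Lockhart. Our purpose is to give a proof of the main theorem of~\cite{Sa} that uses amplification alone, with a much shorter counting argument.

\begin{theorem}\label{t:main}
Let $N\ge1$, and let $f$ be an $L^2$-normalized Maass cusp form for $\Gamma_0(N)$ with Laplace eigenvalue $\lambda\le T$. Suppose that $f$ is an eigenfunction of the Hecke operators $T_l$ with $(l,N)=1$. Then, for every $\epsilon>0$,
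$$\|f\|_\infty\ll_{T,\epsilon}N^{-1/6+\epsilon}.$$
\end{theorem}

\begin{remark}
Both assertions of~\cite[Theorem 1]{Sa}, which are the second and third bounds above, follow at once, with no hypothesis on square divisors. We do not assume that $f$ is a newform. For newforms the estimate is already contained in~\cite{Sa2}, and our contribution is the proof.
\end{remark}

The argument rests on two observations. The first is a gap principle that holds at every point $z\in\H$ and for every $N$: the trace zero matrices of level $N$ that have determinant divisible by $N$, and length less than $\sqrt N$ as seen from $z$, all lie on one line. If there are any, they single out a cusp. The matrices that do not fix this cusp can then be counted by comparing volumes in $\R^3$.

The second observation disposes of the matrices that do fix the cusp. There may be very many of them, which is the usual reason for turning to the Fourier expansion. But $f$ has mean zero on the horocycle through $z$, so that horocycle contains a point $w$ with $|f(z)|\le|f(z)-f(w)|$. We amplify this difference. The matrices fixing the cusp now cancel, up to the error made in counting the integers in an interval. We arrange for the amplifier to have non-negative coefficients, so the other cross terms between $z$ and $w$ can be discarded.

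Several ingredients come from earlier work. The amplifier is a variant of the one in~\cite{IS}, with primes and their squares kept apart as in~\cite{BHM}. Replacing the spectral expansion by a positivity argument is a known device; compare~\cite[\S3.2]{BHMM}. The use of the divisor bound for square determinants is due to Harcos and Templier~\cite{HT3}. Geometry of numbers in the lattice of trace zero elements was used by Blomer and Michel~\cite{BM} and in~\cite{KNS}, where congruences for commutators also appear at squarefree level. A difference $|f(z)|^2-|f(w)|^2$ occurs in the fourth moment of~\cite{KNS}, although the neighbourhoods of the cusps still need a separate treatment there. Our gap principle may be viewed as an arithmetic form of the Margulis lemma. We have not found the horocycle argument of Section~\ref{s:test} in the literature.

\subsection*{Notations and standard facts}
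Apart from the facts recorded here, we only use the divisor bound $\tau(n)\ll_\epsilon n^\epsilon$ and Chebyshev's estimate that $(L,2L]$ contains $\gg L/\log L$ primes for $L\ge2$.

\begin{itemize}
\item Implied constants depend only on the indicated parameters, and the value of $\epsilon>0$ may vary between occurrences.

\item Let $R$ be the ring of integral $2\times2$ matrices whose lower left entry is divisible by $N$. Let $R(l)$ be its set of elements of determinant $l$, and put $\Gamma=R(1)=\Gamma_0(N)$.

\item We write $\rho$ for hyperbolic distance on $\H$, $\mu$ for the measure $y^{-2}\,dx\,dy$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma\bs\H,\mu)$.

\item For $z\in\H$, choose $g_z\in\SL_2(\R)$ with $g_zi=z$. For $X\in M_2(\R)$, let $|X|_z$ be the Euclidean length of the four entries of $g_z^{-1}Xg_z$. This norm is submultiplicative and independent of the choice of $g_z$, and $|X|_{gz}=|g^{-1}Xg|_z$ for $g\in\SL_2(\R)$. We have
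\begin{equation}\label{e:norm}
|\tr(XX')|\le|X|_z|X'|_z,\qquad 2|\det X|\le|X|_z^2,\qquad |\gamma|_z^2=2\det(\gamma)\cosh\rho(z,\gamma z),
\end{equation}
the last for $\det\gamma>0$. If $\tr X=0$, then $\tr(X^2)=-2\det X$, and this vanishes exactly when $X$ is nilpotent.

\item For $(l,N)=1$, put $T_lF(z)=l^{-1/2}\sum_{\gamma\in\Gamma\bs R(l)}F(\gamma z)$. These operators are bounded and self-adjoint on $L^2(\Gamma\bs\H)$, and satisfy~\cite[\S8.5]{Iw}
\begin{equation}\label{e:hecke}
T_mT_n=\sum_{d\mid(m,n)}T_{mn/d^2}.
\end{equation}

\item A cusp form $f$ has vanishing constant terms. That is,
\begin{equation}\label{e:cusp}
\int_0^Nf(\sigma(\zeta+t))\,dt=0\qquad(\sigma\in\SL_2(\Z),\ \zeta\in\H).
\end{equation}

\item If $f$ has Laplace eigenvalue $\lambda=s(1-s)$, its average over the hyperbolic circle of radius $r$ about $u$ is ${}_2F_1(s,1-s;1;-\sinh^2(r/2))f(u)$; see~\cite[\S1.8]{Iw}. The first factor is continuous in $(\lambda,r)$ and equals $1$ at $r=0$. We may therefore fix $\delta=\delta(T)\in(0,1]$ such that, for $0\le\lambda\le T$,
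\begin{equation}\label{e:mean}
\int_{B(u)}f\,d\mu=c_\lambda f(u),\qquad c_\lambda\gg_T1,
\end{equation}
where $B(u)$ is the hyperbolic disc of radius $\delta$ about $u$, and $c_\lambda$ is independent of $u$.
\end{itemize}

\section{A gap principle for matrices}

Put
$$\Lambda=\{X\in R:\tr X=0\},\qquad \Lambda'=\{X\in\Lambda:N\mid\det X\}.$$
We call a matrix $E$ \emph{short at $z$} if $E\in\Lambda'$ and $0<|E|_z<\sqrt N$.

\begin{proposition}\label{p:gap}
The following hold.
\begin{enumerate}
\item The set $\Lambda'$ is an additive group, and it contains $XX'-X'X$ for all $X,X'\in\Lambda$.
\item If $E$ is short at $z$, then $\sigma^{-1}E\sigma=\smat0e00$ for some $\sigma\in\SL_2(\Z)$ and $e\ne0$. Every matrix that is short at $z$ is a scalar multiple of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X,X'\in\Lambda$ have upper left entries $a,a'$. Both matrices are upper triangular modulo $N$, so
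$$\det X\equiv-a^2,\qquad \tr(XX')\equiv2aa',\qquad \det(XX'-X'X)\equiv0\pmod N.$$
If $X,X'\in\Lambda'$, then $N$ divides $a^2$ and $a'^2$. Thus $N^2\mid(aa')^2$, which gives $N\mid aa'$. It follows that $N\mid(a-a')^2$, proving (1), and also that $N\mid\tr(XX')$.

Now let $E,E'$ be short at $z$. The integer $\tr(EE')$ is divisible by $N$, and has absolute value less than $N$ by~\eqref{e:norm}. So it is zero. The case $E'=E$ shows that short matrices are nilpotent. Choose $\sigma\in\SL_2(\Z)$ whose first column is a primitive vector in the kernel of $E$. Then $\sigma^{-1}E\sigma$ has the stated form. The equation $\tr(EE')=0$ says that $\sigma^{-1}E'\sigma$ is upper triangular. Being nilpotent, it is a multiple of $\smat0e00$.
\end{proof}

If some $E$ is short at $z$, we define
\begin{equation}\label{e:borel}
\bb(z)=\{X\in M_2(\R):\tr(EX)=0\}=\sigma\begin{pmatrix}\R&\R\\0&\R\end{pmatrix}\sigma^{-1}.
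\end{equation}
By the Proposition, this does not depend on the choice of $E$. Its invertible elements are the matrices that fix $\sigma(\infty)$. If no matrix is short at $z$, we put $\bb(z)=\emptyset$.

\section{Counting results}

For $z\in\H$ and $l\ge1$, define
$$\cN(z,l)=\#\{\gamma\in R(l):\gamma\notin\bb(z),\ \rho(z,\gamma z)\le2\}.$$
This section is devoted to the following estimates.

\begin{proposition}\label{p:count}
For all $z\in\H$ and $Y\ge1$,
\begin{align}
\sum_{l\le Y^2}\cN(z,l)&\ll Y^2+\frac{Y^4}N,\label{e:all}\\
\sum_{m\le Y}\cN(z,m^2)&\ll_\epsilon Y^\epsilon\left(Y+\frac{Y^3}N\right).\label{e:squares}
\end{align}
\end{proposition}

We first count matrices of trace zero.

\begin{lemma}\label{l:lattice}
Let $z\in\H$, $Y\ge1$, and $S=\{X\in\Lambda:X\notin\bb(z),\ |X|_z\le Y\}$. Then
\begin{enumerate}
\item $\#S\ll Y+Y^3/N$;
\item $\#\{X\in S:\det X=0\}\ll1+Y^2/N$.
\end{enumerate}
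\end{lemma}

\begin{proof}
Lengths and volumes are taken with respect to $|\cdot|_z$. Let $W$ be the real span of $S$, and $r$ its dimension. We may assume that $r\ge1$. Note that $W\not\subseteq\bb(z)$.

Let $D$ be the covolume of the lattice $\Lambda\cap W$ in $W$. The parallelepiped spanned by $r$ independent elements of $S$ contains a fundamental domain for this lattice. The translates of that domain by the elements of $S$ are disjoint and lie in a ball of radius $4Y$. Hence $\#S\ll Y^r/D$, and we need a lower bound for $D$.

Suppose that $r=1$, and let $X_1$ generate $\Lambda\cap W$. If $|X_1|_z<1$, then the integer $\det X_1$ vanishes by~\eqref{e:norm}. So $X_1$ is short at $z$ and $W\subseteq\bb(z)$, a contradiction. Thus $D\ge1$.

Suppose that $r=2$. Let $X_1,X_2$ be a basis of $\Lambda\cap W$, and put $Z=X_1X_2-X_2X_1\in\Lambda'$. The centralizer of $X_1$ is $\R+\R X_1$, so $Z\ne0$. Also $\tr(ZX_1)=\tr(ZX_2)=0$. If $Z$ were short at $z$, we would again have $W\subseteq\bb(z)$. So $|Z|_z\ge\sqrt N$. Since $Z$ is unchanged when $X_2$ is replaced by its component $X_2^*$ orthogonal to $X_1$, we get
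$$\sqrt N\le|Z|_z\le2|X_1|_z|X_2^*|_z=2D.$$

Suppose that $r=3$. Then $D=\sqrt2N$. This is clear for $z=i$, and conjugation by $g_z$ has determinant $1$ on the trace zero matrices.

In all cases $\#S\ll Y+Y^2/\sqrt N+Y^3/N$. The middle term is the geometric mean of the other two, so (1) follows.

For (2), let $X,X'\in S$ be distinct and of determinant zero. Both lie in $\Lambda'$, and hence so does $E=X-X'$. If $E$ were short at $z$, then $X$, $E$ and $X-E$ would all be nilpotent, giving
$$0=\tr((X-E)^2)=-2\tr(EX).$$
This contradicts $X\notin\bb(z)$. Therefore $|X-X'|_z\ge\sqrt N$, and it remains to count separated points on a cone. Write
$$g_z^{-1}Xg_z=\begin{pmatrix}\alpha&\beta+\eta\\\beta-\eta&-\alpha\end{pmatrix},\qquad |X|_z^2=2(\alpha^2+\beta^2+\eta^2).$$
The condition $\det X=0$ reads $\eta=\pm\sqrt{\alpha^2+\beta^2}$. For two such matrices with the same sign, the triangle inequality gives $|X-X'|_z\le2|(\alpha,\beta)-(\alpha',\beta')|$. So, for each sign, the points $(\alpha,\beta)$ are at least $\sqrt N/2$ apart and lie in a disc of radius $Y$. There are $O(1+Y^2/N)$ of them.
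\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Let $\gamma$ be counted by $\cN(z,l)$ with $l\le Y^2$. It is determined by the integer $t=\tr\gamma$ and the matrix $X=2\gamma-t\in\Lambda$. By~\eqref{e:norm} we have $|\gamma|_z\ll Y$, so $t\ll Y$ and $|X|_z\ll Y$. Moreover $X\notin\bb(z)$, because $\bb(z)$ is either empty or a vector space containing the identity. Lemma~\ref{l:lattice}(1) leaves $O(Y+Y^3/N)$ choices for $X$, and there are $O(Y)$ choices for $t$. This proves~\eqref{e:all}.

If $l=m^2$, then
$$(2m-t)(2m+t)=\det X\ll Y^2.$$
When $\det X\ne0$, the divisor bound leaves $O_\epsilon(Y^\epsilon)$ choices of $t$ for each $X$. When $\det X=0$, there are $O(1+Y^2/N)$ choices for $X$ by Lemma~\ref{l:lattice}(2), and $O(Y)$ for $t$. This proves~\eqref{e:squares}.
\end{proof}

\section{A test function via two points on a horocycle}\label{s:test}

The next Proposition takes the place of both the pre-trace formula and the Fourier expansion.

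\begin{proposition}\label{p:test}
Let $f$ be a Maass cusp form for $\Gamma$ with eigenvalue $\lambda\le T$, and let $z\in\H$. There exist $w\in\H$ and a real-valued $\Phi\in L^2(\Gamma\bs\H)$ with the following properties.
\begin{enumerate}
\item $|f(z)|\ll_T|\langle f,\Phi\rangle|$.
\item For all $l$ coprime to $N$, and with an absolute constant $C$,
$$\langle T_l\Phi,\Phi\rangle\le\frac C{\sqrt l}\bigl(\tau(l)+\cN(z,l)+\cN(w,l)\bigr).$$
\end{enumerate}
\end{proposition}

Note that (2) is only an upper bound, with no absolute value on the left. For the proof, put
$$k(u,v)=\mu(B(u)\cap B(v)).$$
Then $k(gu,gv)=k(u,v)$ for $g\in\SL_2(\R)$. Since $\delta\le1$, we have $0\le k\ll1$, and $k(u,v)=0$ when $\rho(u,v)>2$. The integral $\int_\R k(u+t,v)\,dt$ does not depend on the real parts of $u$ and $v$, and we denote it by $I(\Im u,\Im v)$.

\begin{lemma}\label{l:interval}
For all $u,v\in\H$ and all real $\kappa\ne0$,
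$$\sum_{n\in\Z}k(u+n\kappa,v)=\frac{I(\Im u,\Im v)}{|\kappa|}+O(1).$$
\end{lemma}

\begin{proof}
A hyperbolic disc is a Euclidean disc, so $J_\zeta=\{t\in\R:u+t\in B(\zeta)\}$ is a bounded interval, possibly empty, for each $\zeta\in\H$. We have
$$\sum_{n\in\Z}k(u+n\kappa,v)=\int_{B(v)}\#(J_\zeta\cap\kappa\Z)\,d\mu(\zeta),\qquad I(\Im u,\Im v)=\int_{B(v)}\operatorname{length}(J_\zeta)\,d\mu(\zeta).$$
Now $\#(J_\zeta\cap\kappa\Z)$ differs from $\operatorname{length}(J_\zeta)/|\kappa|$ by at most $1$, and $\mu(B(v))\ll1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:test}]
For $u\in\H$, let $P_u(\zeta)=\#\{\gamma\in\Gamma:\gamma\zeta\in B(u)\}$. This is a bounded function of compact support on $\Gamma\bs\H$. Unfolding gives $\langle F,P_u\rangle=2\int_{B(u)}F\,d\mu$ for $F\in L^2(\Gamma\bs\H)$. We apply this to $F=f$, using~\eqref{e:mean}, and to
$$F(\zeta)=T_lP_v(\zeta)=l^{-1/2}\,\#\{\gamma\in R(l):\gamma\zeta\in B(v)\}.$$
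The result is
\begin{equation}\label{e:unfold}
\langle f,P_u\rangle=2c_\lambda f(u),\qquad \langle T_lP_v,P_u\rangle=\frac2{\sqrt l}\sum_{\gamma\in R(l)}k(\gamma u,v),
\end{equation}
where the sum has finitely many non-zero terms. If $\bb(z)=\emptyset$, then $w=z$ and $\Phi=P_z$ have the required properties.

Otherwise, let $E$ be short at $z$ and let $\sigma$ be as in Proposition~\ref{p:gap}. Consider the horocycle $w_t=\sigma(\sigma^{-1}z+t)$. By~\eqref{e:cusp}, the continuous function $t\mapsto f(z)-f(w_t)$ has mean $f(z)$ on $[0,N]$. So we can choose $w=w_t$ with
$$|f(z)-f(w)|\ge|f(z)|.$$
Put $\Phi=P_z-P_w$. Then (1) follows from~\eqref{e:unfold}.

The matrix $\sigma\smat1t01\sigma^{-1}$ takes $z$ to $w$ and commutes with $E$. Hence $|E|_w=|E|_z$, so $E$ is short at $w$ and $\bb(w)=\bb(z)$. By~\eqref{e:unfold},
\begin{equation}\label{e:four}
\frac{\sqrt l}2\langle T_l\Phi,\Phi\rangle=\sum_{\gamma\in R(l)}\bigl(k(\gamma z,z)+k(\gamma w,w)-k(\gamma z,w)-k(\gamma w,z)\bigr).
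\end{equation}
For $\gamma\notin\bb(z)$ we drop the last two terms, which can only increase the sum. What is left of these $\gamma$ contributes $O(\cN(z,l)+\cN(w,l))$.

By~\eqref{e:borel}, the other matrices have the form $\gamma=\sigma\smat ab0d\sigma^{-1}$ with $a,b,d\in\Z$ and $ad=l$. Fix one of the $2\tau(l)$ pairs $(a,d)$. The integers $b$ with $\sigma\smat0b00\sigma^{-1}\in R$ form a group containing $N\Z$, say $h\Z$ with $h\ge1$. So the integers $b$ with $\gamma\in R$, if there are any, form a progression $b_0+h\Z$. Let $y$ be the common imaginary part of $\sigma^{-1}z$ and $\sigma^{-1}w$. For any $u,v\in\{z,w\}$, Lemma~\ref{l:interval} gives
$$\sum_{b\in b_0+h\Z}k(\gamma u,v)=\sum_{n\in\Z}k\left(\frac{a(\sigma^{-1}u)+b_0}d+\frac{nh}d,\ \sigma^{-1}v\right)=\frac{|d|}h\,I\left(\frac{ay}d,y\right)+O(1).$$
The main term is the same for all four choices of $(u,v)$, so it cancels in~\eqref{e:four}. Thus the matrices in $\bb(z)$ contribute $O(\tau(l))$, and (2) follows.
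\end{proof}

\section{Proof of the main result}

Let $f$ be as in Theorem~\ref{t:main}, and write $T_lf=\lambda_f(l)f$. Fix $z\in\H$, and take $w$ and $\Phi$ from Proposition~\ref{p:test}.

Put $L=C_0N^{1/3}$, where $C_0\ge2$ is an absolute constant. At most two primes greater than $L$ divide $N$. So if $C_0$ is large enough, there are $\gg L/\log L$ primes $p\nmid N$ in $(L,2L]$. For each of them, $\lambda_f(p)$ is real and $\lambda_f(p^2)=\lambda_f(p)^2-1$. Hence one of the inequalities
$$\lambda_f(p)\ge\tfrac12,\qquad \lambda_f(p)\le-\tfrac12,\qquad \lambda_f(p^2)\le-\tfrac12$$
holds. Choose the inequality that holds most often, and let $\cP$ be the set of these primes that satisfy it. Put $j=1$ in the first two cases and $j=2$ in the third, and define
$$A=\sum_{p\in\cP}T_{p^j}.$$
Then $f$ is an eigenfunction of $A$, with eigenvalue of absolute value at least $\frac12\#\cP\gg L/\log L$. By Proposition~\ref{p:test}(1), self-adjointness and the Cauchy--Schwarz inequality,
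\begin{equation}\label{e:cs}
\frac{L^2}{(\log L)^2}|f(z)|^2\ll_T|\langle Af,\Phi\rangle|^2=|\langle f,A\Phi\rangle|^2\le\langle A^2\Phi,\Phi\rangle.
\end{equation}

The relation~\eqref{e:hecke} gives
$$A^2=(\#\cP)\,T_1+(j-1)\sum_{p\in\cP}T_{p^2}+\sum_{p,q\in\cP}T_{(pq)^j}.$$
All the coefficients are non-negative, so Proposition~\ref{p:test}(2) can be applied term by term. Each index $l>1$ occurs at most twice, satisfies $\tau(l)\le9$, and equals $m$ or $m^2$ for an integer $m\in(L^2,4L^2]$. Put $\nu(l)=1+\cN(z,l)+\cN(w,l)$. Using~\eqref{e:all} with $Y=1$ and $Y=2L$, and~\eqref{e:squares} with $Y=4L^2$, we obtain
\begin{align*}
\langle A^2\Phi,\Phi\rangle&\ll L\,\nu(1)+\frac1L\sum_{l\le4L^2}\nu(l)+\frac1{L^2}\sum_{m\le4L^2}\nu(m^2)\\
&\ll_\epsilon L+\left(L+\frac{L^3}N\right)+L^\epsilon\left(1+\frac{L^4}N\right).
\end{align*}
Since $L^3\ll N$, this is $O_\epsilon(L^{1+\epsilon})$. Now~\eqref{e:cs} yields
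$$|f(z)|^2\ll_{T,\epsilon}L^{-1+\epsilon}\ll_\epsilon N^{-1/3+\epsilon}$$
uniformly in $z$, which proves Theorem~\ref{t:main}. \qed

\end{document}
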